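\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Codings of complexity $2n+1$ for generic translations of $\TT^2$, using an area estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
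We give a short and self-contained proof of a theorem of Pytheas Fogg and No\^us, also obtained by Berth\'e, Steiner and Thuswaldner: almost every translation of $\TT^2$ is coded with complexity $2n+1$ by a regular partition into bounded remainder sets. The central difficulty is to show that the Rauzy fractals of the Cassaigne algorithm tile the plane. We do this by bounding their area. Two long runs of one substitution squeeze the fractal into a parallelogram of area close to $1$, and almost every directive sequence contains such runs.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about coding a translation of a torus with as few words as possible. On the circle, two well-chosen arcs code an irrational rotation by Sturmian words, which have $n+1$ factors of length $n$ \cite{MH}. On $\TT^2$, polygonal atoms force the complexity to be at least quadratic \cite{Chev}. Rauzy \cite{Rauzy} showed that three fractal atoms code one particular translation by the Tribonacci word, whose complexity is $2n+1$. No generating partition that lifts to an exchange of pieces in the plane can do better \cite{Bert}.

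To go from one translation to almost all of them, one needs words of complexity $2n+1$ with prescribed letter frequencies. Cassaigne's continued fraction algorithm provides such words \cite{CLL17}. Pytheas Fogg and No\^us \cite{PFN} and, independently, Berth\'e, Steiner and Thuswaldner \cite{BST23} proved that almost all of them code translations.

The hard part is the tiling property of the associated Rauzy fractals, and the two papers approach it in the same way. They establish it for one periodic point of the algorithm, and then transfer it to almost every point through a general theory of $S$-adic Rauzy fractals. In \cite{PFN}, the periodic point is checked by computer, and the transfer goes through a perturbation argument, a topological tiling and an estimate of the boundaries. In \cite{BST23}, it rests on the tiling theory of \cite{BST19}. Both papers quote the ergodicity of the algorithm, the sign of its second Lyapunov exponent and the value of the complexity.

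We follow a single number instead: the sum of the areas of the three pieces of the fractal. It is at least $1$, and all the required properties hold as soon as it equals $1$. Now the algorithm can produce, for every $k$, the substitution
\[
0\mapsto 0^k1,\qquad 1\mapsto (0^k1)^k0^{k+1}2,\qquad 2\mapsto (0^k1)^k0^k2 .
\]
The proper prefixes of these words have the form $(0^k1)^i0^j$, so they form a grid with about $k^2$ points. Apply this substitution to any balanced word. The new fractal consists of small copies of the old pieces, placed on the grid. It therefore lies in a parallelogram, whose area turns out to be $1+O(1/k)$. Nothing about the old fractal is used except a bound on its size. By ergodicity, this estimate applies to almost every direction with $k$ as large as we wish, and the area is $1$.

We also give short proofs of the facts about the algorithm that we need. The only outside results used are Weyl's equidistribution theorem, Birkhoff's ergodic theorem, the martingale convergence theorem and the Gottschalk--Hedlund theorem.

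\section{Results and plan of the proof}

Here is the main theorem of \cite{PFN}. Nice partitions are recalled in Definition~\ref{def:nice}.

\begin{Theorem}\label{thm:main}
For Lebesgue-almost every $t\in\TT^2$, the translation by $t$ has a nice generating partition with a coding of complexity $2n+1$.
\end{Theorem}

It follows from two statements about \emph{good} words, which are introduced in Definition~\ref{def:good}. The notations $\Delta$, $P/\Lambda$ and $t_x$ are fixed in Section~\ref{sec:geom}, and Cassaigne words are defined in Section~\ref{sec:algo}.

\begin{Theorem}\label{thm:ae}
For almost every $x\in\Delta$, every Cassaigne word of $x$ is good, with direction $x$.
\end{Theorem}

\begin{Theorem}\label{thm:crit}
Let $u$ be a good word with direction $x$. Then the translation by $t_x$ on $P/\Lambda$ has a nice generating partition for which the coding of every point has the same factors as $u$.
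\end{Theorem}

Theorem~\ref{thm:crit} involves no algorithm, and is proved first, in Section~\ref{sec:crit}. Section~\ref{sec:dyn} treats the dynamics of the Cassaigne algorithm. Theorem~\ref{thm:ae} is proved in Section~\ref{sec:ae}, where the area estimate is Lemma~\ref{lem:key}. In Section~\ref{sec:appl} we compute the complexity and deduce Theorem~\ref{thm:main}.

\section{Tools}

\subsection{The plane and the torus}\label{sec:geom}

Let $A=\{0,1,2\}$. We equip $\RR^3$ with its canonical basis $(e_a)_{a\in A}$, the sup norm $\norm{\cdot}$ and the linear form $h(z)=z_0+z_1+z_2$. Let $P=\ker h$ and $\Lambda=P\cap\ZZ^3$, and let $q\colon P\to P/\Lambda$ be the quotient map. We write $\lambda$ for Lebesgue measure on $P$, on the parallel plane $h=1$ and on $P/\Lambda$, normalized by $\lambda(P/\Lambda)=1$. Measurable means Lebesgue measurable.

Let $\Delta$ be the set of vectors $x$ with $h(x)=1$ whose coordinates are positive and linearly independent over $\QQ$. For $x\in\Delta$, put
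\[
\pi_xz=z-h(z)x,\qquad t_x=q(\pi_xe_0).
\]
Thus $\pi_x$ projects onto $P$ along $x$, and $q(\pi_xe_a)=t_x$ for all $a\in A$. In the basis $(e_1-e_0,e_2-e_0)$ of $\Lambda$, the vector $\pi_xe_0$ has coordinates $(-x_1,-x_2)$. By Weyl's theorem, $(nt_x)_{n\ge0}$ is therefore equidistributed in $P/\Lambda$.

Since $\det(x,e_1-e_0,e_2-e_0)=1$, the parallelogram spanned by $\pi_xz$ and $\pi_xz'$ has area
\begin{equation}\label{eq:par}
|\det(x,z,z')| .
\end{equation}
A non-negative matrix $M\in GL_3(\ZZ)$ maps $\Delta$ injectively into itself by $M\cdot y=My/h(My)$.

\begin{lemma}\label{lem:det}
Let $x=M\cdot y$, and let $N\colon P\to P$ be the restriction of $\pi_xM$. Then $N\pi_y=\pi_xM$ and $|\det N|=1/h(My)$. The Jacobian of $y\mapsto M\cdot y$ has absolute value $h(My)^{-3}$.
\end{lemma}

\begin{proof}
The first identity holds because $\pi_xMy=0$. The second follows from \eqref{eq:par}, since $|\det(x,Mz,Mz')|=|\det(y,z,z')|/h(My)$. Finally, the derivative of $y\mapsto M\cdot y$ is $N/h(My)$.
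\end{proof}

\subsection{Words}

A finite word $w$ over $A$ has length $|w|$, and the vector $\ab(w)\in\ZZ^3$ counts its letters. The \emph{complexity} $p(n)$ of an infinite word $u=u_0u_1\cdots$ is the number of its factors of length $n$. The word $u$ is \emph{uniformly recurrent} if each of its factors occurs in it with bounded gaps. A \emph{substitution} $\sigma$ replaces each letter by a non-empty word. Its matrix $\ab(\sigma)$ has columns $\ab(\sigma(a))$, and $\sigma$ is \emph{unimodular} if $\ab(\sigma)\in GL_3(\ZZ)$. Products of substitutions are compositions.

\subsection{Codings of translations}

Let $t\in P/\Lambda$ and let $(X_a)_{a\in A}$ be a measurable partition of $P/\Lambda$. The \emph{coding} $\cod(z)$ of a point $z$ is the infinite word whose $n$-th letter is $a$ when $z+nt\in X_a$. The complexity of the coding counts the words of length $n$ that occur in some $\cod(z)$.

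\begin{definition}[\cite{PFN}]\label{def:nice}
The partition is a \emph{nice generating partition} if it has the following four properties.
\begin{enumerate}
\item It is \emph{generating}: $\cod$ is injective outside a null set.
\item It is \emph{regular}: each $\overline{X_a}$ is the closure of its interior, and $\lambda(\partial X_a)=0$.
\item It is \emph{liftable}: there are a measurable fundamental domain $D\subseteq P$ for $\Lambda$, a measurable partition $(D_a)$ of $D$ and vectors $t_a\in q^{-1}(t)$ with $q(D_a)=X_a$ and $D_a+t_a\subseteq D$.
\item Its atoms are \emph{bounded remainder sets}: the sums $\sum_{i<n}\bigl(\mathbf 1_{X_a}(z+it)-\lambda(X_a)\bigr)$ are bounded by one constant, for all $n$ and almost all $z$.
\end{enumerate}
\end{definition}

The same definitions apply to $\TT^2=\RR^2/\ZZ^2$.

\subsection{Rauzy fractals and their area}

We say that an infinite word $u$ is \emph{balanced with direction} $x\in\Delta$ if its \emph{discrepancy}
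\[
\sup\{\norm{\pi_x\ab(w)} : w\text{ is a prefix of }u\}
\]
is finite. Since $\pi_x\ab(w)=\ab(w)-|w|x$, each letter $a$ then has frequency $x_a>0$ and occurs with bounded gaps. The pieces of the \emph{Rauzy fractal} of $u$ are the compact sets
\[
R_a(u)=\overline{\{\pi_x\ab(w) : wa\text{ is a prefix of }u\}}\subseteq P,
\]
and we put
\[
\area(u)=\sum_{a\in A}\lambda(R_a(u)).
\]

\begin{lemma}\label{lem:lower}
If $u$ is balanced with direction $x$, then $\lambda(R_a(u))\ge x_a$ for all $a$. In particular $\area(u)\ge1$.
\end{lemma}

\begin{proof}
The compact set $q(R_a(u))$ contains $nt_x$ whenever $u_n=a$, which happens with frequency $x_a$. By equidistribution, it has measure at least $x_a$. The map $q$ does not increase measure.
\end{proof}

The next lemma is the usual set equation for Rauzy fractals, with the bound on areas that it implies; compare \cite{BST19,PFN}.

\begin{lemma}\label{lem:set}
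Let $v$ be balanced with direction $y$, and let $\sigma$ be a unimodular substitution with matrix $M$. Then $u=\sigma(v)$ is balanced with direction $x=M\cdot y$. With $N$ as in Lemma~\ref{lem:det},
\begin{equation}\label{eq:set}
N^{-1}R_a(u)=\bigcup_{b\in A}\ \bigcup_{wa\text{ prefix of }\sigma(b)}\bigl(R_b(v)+\pi_yM^{-1}\ab(w)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:excess}
\area(u)-1\le\frac{\max_b|\sigma(b)|}{\min_b|\sigma(b)|}\,\bigl(\area(v)-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The prefixes of $u$ followed by $a$ are the words $\sigma(r)w$ such that, for some letter $b$, the word $rb$ is a prefix of $v$ and $wa$ is a prefix of $\sigma(b)$. By Lemma~\ref{lem:det},
\[
\pi_x\ab(\sigma(r)w)=N\bigl(\pi_y\ab(r)+\pi_yM^{-1}\ab(w)\bigr).
\]
These vectors are bounded, and taking closures gives \eqref{eq:set}. As $a$ runs through $A$, the set $R_b(v)$ appears $|\sigma(b)|$ times in \eqref{eq:set}. Since $1/|\det N|=h(My)=\sum_b|\sigma(b)|y_b$, we get
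\[
\area(u)-1\le\frac{\sum_b|\sigma(b)|\,\bigl(\lambda(R_b(v))-y_b\bigr)}{\sum_b|\sigma(b)|\,y_b}.
\]
Each term of the numerator is non-negative by Lemma~\ref{lem:lower}, and \eqref{eq:excess} follows.
\end{proof}

\section{An area condition for the existence of nice partitions}\label{sec:crit}

\subsection{Statement}

\begin{definition}\label{def:good}
An infinite word $u$ is \emph{good}, with direction $x\in\Delta$, if it is uniformly recurrent, balanced with direction $x$, and satisfies $\area(u)=1$.
\end{definition}

Theorem~\ref{thm:crit} says that such a word codes the translation by $t_x$. It is a variant of Rauzy's construction \cite{Rauzy} and is close to \cite[Theorem~2.3]{AM}. We derive it from the following classical result, which is the standard way to pass from balance to a factor map.

\begin{theorem}[{Gottschalk--Hedlund \cite[Theorem~14.11]{GH}}]\label{thm:GH}
Let $T$ be a minimal homeomorphism of a compact metric space $\Omega$, and let $f\colon\Omega\to\RR$ be continuous. If the sums $\sum_{0\le i<n}f(T^i\omega)$ are bounded for one point $\omega$, then $f=\varphi\circ T-\varphi$ for some continuous function $\varphi$.
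\end{theorem}

\subsection{Proof of Theorem~\ref{thm:crit}}

We write $t=t_x$ and $R_a=R_a(u)$.

\subsubsection*{Step 1: a factor map}

Let $\Omega\subseteq A^\ZZ$ be the set of two-sided words all of whose factors occur in $u$. Let $T$ be the shift, and let $[a]=\{\xi\in\Omega:\xi_0=a\}$. By uniform recurrence, $\xi_0\xi_1\cdots$ has the same factors as $u$ for every $\xi\in\Omega$. So all forward orbits are dense in $\Omega$. Recurrence also gives a point $\omega\in\Omega$ with $\omega_0\omega_1\cdots=u$.

The sums of $\xi\mapsto\pi_xe_{\xi_0}$ along the orbit of $\omega$ are the bounded vectors $\pi_x\ab(u_0\cdots u_{n-1})$. Theorem~\ref{thm:GH}, applied in a basis of $P$, gives a continuous map $\varphi\colon\Omega\to P$ with
\begin{equation}\label{eq:cob}
\varphi(T\xi)=\varphi(\xi)+\pi_xe_{\xi_0},\qquad\varphi(\omega)=0 .
\end{equation}
The forward orbit of $\omega$ is dense and $[a]$ is open and compact, so $\varphi([a])=R_a$. The map $\Phi=q\circ\varphi$ satisfies $\Phi(T\xi)=\Phi(\xi)+t$. It is onto, because its image is compact and dense.

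\subsubsection*{Step 2: the partition}

The compact sets $Q_a=\Phi([a])=q(R_a)$ cover the torus, and $\sum_a\lambda(Q_a)\le\area(u)=1$. Their pairwise intersections are thus null, and so is the invariant set
\[
Z=\bigcup_{n\in\ZZ}\ \bigcup_{a\ne b}\bigl((Q_a\cap Q_b)+nt\bigr).
\]
A point outside $Z$ has exactly one preimage under $\Phi$.

In each orbit of the translation, choose a point $z$ and a preimage $\gamma(z)\in\Phi^{-1}(z)$, and put $\gamma(z+nt)=T^n\gamma(z)$ for $n\in\ZZ$. This is consistent, since no orbit is periodic. We define
\[
X_a=\{z\in P/\Lambda:\gamma(z)\in[a]\}.
\]
These sets form a partition. They are measurable, since $Q_a\setminus Z\subseteq X_a\subseteq Q_a$. The coding of any point $z$ is $\gamma(z)_0\gamma(z)_1\cdots$, which has the same factors as $u$.

\subsubsection*{Step 3: the partition is nice}

\emph{Generating.} If $\cod(z)=\cod(z')$, the distance between $T^n\gamma(z)$ and $T^n\gamma(z')$ tends to $0$ as $n\to+\infty$. Their images under $\Phi$ differ by $z-z'$ for all $n$. By uniform continuity, $z=z'$.

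\emph{Regular.} Let $U_a$ be the complement of $\bigcup_{b\ne a}Q_b$. This set is open, and
\[
Q_a\setminus Z\subseteq U_a\subseteq X_a\subseteq Q_a .
\]
Hence $\partial X_a\subseteq Z$ is null. Take $\xi\in\Omega$ with $\Phi(\xi)\notin Z$. The points of its orbit that lie in $[a]$ are dense in $[a]$, and $\Phi$ sends them into $Q_a\setminus Z$. So $\overline{X_a}=Q_a$ is the closure of the open set $U_a$, hence of its own interior.

\emph{Liftable.} Put $\psi=\varphi\circ\gamma$. Then $q\circ\psi$ is the identity, so $D=\psi(P/\Lambda)$ is a fundamental domain. It is partitioned by the sets $D_a=\psi(X_a)$, which are measurable because $R_a\setminus q^{-1}(Z)\subseteq D_a\subseteq R_a$. By \eqref{eq:cob},
\begin{equation}\label{eq:lift}
\psi(z+t)=\psi(z)+e_a-x\qquad(z\in X_a).
\end{equation}
Thus $D_a+t_a\subseteq D$ with $t_a=\pi_xe_a$.

\emph{Bounded remainder.} By \eqref{eq:lift}, the sum $\sum_{i<n}(\mathbf 1_{X_a}(z+it)-x_a)$ is the coordinate of index $a$ of $\psi(z+nt)-\psi(z)$. It is therefore bounded uniformly in $n$ and $z$. Integrating over $z$ and letting $n\to\infty$ shows that $x_a=\lambda(X_a)$. \qed

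\begin{remark}
The choices in Step~2 only concern the null set $Z$. They ensure that boundary points create no extra factors. If one works modulo null sets, the atoms are simply the compact sets $Q_a$, and $\Phi$ is a measurable conjugacy.
\end{remark}

\section{Dynamics of the Cassaigne algorithm}\label{sec:dyn}

\subsection{The algorithm and its words}\label{sec:algo}

The Cassaigne substitutions \cite{CLL17} are
\[
c_0\colon\ 0\mapsto0,\ \ 1\mapsto02,\ \ 2\mapsto1,\qquad\qquad
c_1\colon\ 0\mapsto1,\ \ 1\mapsto02,\ \ 2\mapsto2 .
\]
Their matrices $C_0,C_1$ are unimodular. They act on columns $y$ and rows $\ell$ by
\begin{equation}\label{eq:C}
\begin{aligned}
C_0y&=(y_0+y_1,\,y_2,\,y_1), &\qquad \ell C_0&=(\ell_0,\,\ell_0+\ell_2,\,\ell_1),\\
C_1y&=(y_1,\,y_0,\,y_1+y_2), & \ell C_1&=(\ell_1,\,\ell_0+\ell_2,\,\ell_2).
\end{aligned}
\end{equation}
The sets $C_0\cdot\Delta=\{x\in\Delta:x_0>x_2\}$ and $C_1\cdot\Delta=\{x\in\Delta:x_0<x_2\}$ partition $\Delta$. The algorithm is the map $F\colon\Delta\to\Delta$ given by $F(C_i\cdot y)=y$.

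The \emph{directive sequence} $(s_n)$ of $x\in\Delta$ is defined by $s_n=c_i$ when $F^nx\in C_i\cdot\Delta$. We put $s_{[0,n)}=s_0\cdots s_{n-1}$ and $M_{[0,n)}=\ab(s_{[0,n)})$, so that $x=M_{[0,n)}\cdot F^nx$. The points that share $s_0,\dots,s_{n-1}$ with $x$ form the \emph{cylinder} $\Delta_n(x)=M_{[0,n)}\cdot\Delta$.

An infinite word $u$ is a \emph{Cassaigne word of $x$} if there are infinite words $u^{(n)}$ with
\[
u^{(0)}=u,\qquad u^{(n)}=s_n(u^{(n+1)})\quad(n\ge0).
\]
Such words exist by compactness, since any finite number of these equations can be solved. Note that $u^{(n)}$ is a Cassaigne word of $F^nx$.

We call $n\ge2$ a \emph{switching time} if $s_{n-2}=c_0$ and $s_{n-1}=c_1$.

\begin{lemma}\label{lem:len}
Every $x\in\Delta$ has infinitely many switching times. At each of them,
\[
\max_a|s_{[0,n)}(a)|\le2\min_a|s_{[0,n)}(a)| .
\]
Moreover, $\min_a|s_{[0,n)}(a)|\to\infty$ as $n\to\infty$.
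\end{lemma}

\begin{proof}
A point $y\in C_0^{2k}\cdot\Delta$ satisfies $y_0>k(y_1+y_2)$, which cannot hold for all $k$. The case of $C_1$ is symmetric. So $(s_n)$ is not eventually constant, and the first claim follows.

The three lengths form the row $\ell=(1,1,1)M_{[0,n)}$. By \eqref{eq:C} and induction, it satisfies $\max(\ell_0,\ell_2)\le\ell_1\le\ell_0+\ell_2$. Hence all entries of $\ell C_0C_1=(\ell_0+\ell_2,\ell_0+\ell_1,\ell_1)$ lie in $[\ell_1,2\ell_1]$, which is the second claim. The last claim follows, because at each step the sum of the lengths increases and their minimum does not decrease.
\end{proof}

\subsection{A non-increasing norm}

For a row $\ell=(\ell_0,\ell_1,\ell_2)$, let $\nu(\ell)$ be the largest entry of
\[
d(\ell)=(d_1,d_2,d_3,d_4)=\bigl(|\ell_0-\ell_1|,\ |\ell_1-\ell_2|,\ |\ell_0-\ell_2|,\ |\ell_0-\ell_1+\ell_2|\bigr).
\]
The use of a norm that never grows and sometimes shrinks is the method of Avila and Delecroix \cite{AD}. The norm $\nu$ combines the semi-norm of \cite{CLL22} with the norm used for Selmer's algorithm in \cite{BST21}, so that it can be followed one step at a time.

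For $0<\delta<1$, let $E_\delta$ be the set of $x\in\Delta$ such that $(s_0,s_1,s_2,s_3)=(c_0,c_1,c_0,c_1)$ and all coordinates of $x$, $Fx$, $F^2x$ and $F^3x$ are at least $\delta$.

\begin{lemma}\label{lem:norm}
Let $x\in\Delta$, and let $V_n$ be the number of integers $0\le i\le n-4$ with $F^ix\in E_\delta$. Then
\[
\norm{\pi_xM_{[0,n)}e_a}\le2(1-\delta)^{V_n/4}\le2\qquad(a\in A,\ n\ge0).
\]
\end{lemma}

\begin{proof}
From \eqref{eq:C} we read
\begin{equation}\label{eq:d}
d(\ell C_0)=(|\ell_2|,\,d_4,\,d_1,\,d_2),\qquad d(\ell C_1)=(d_4,\,|\ell_0|,\,d_2,\,d_1).
\end{equation}
So each step keeps three of the entries and creates a new one. If $\ell y=0$ for some $y\in\Delta$, then $\ell_a=\sum_by_b(\ell_a-\ell_b)$, whence
\begin{equation}\label{eq:new}
|\ell_a|\le(1-y_a)\,\nu(\ell).
\end{equation}

Let $\ell^{(0)}$ be a row of the matrix of $\pi_x$. It is one of $(1-x_0,-x_0,-x_0)$, $(-x_1,1-x_1,-x_1)$ and $(-x_2,-x_2,1-x_2)$, so $\nu(\ell^{(0)})\le2$. The row $\ell^{(n)}=\ell^{(0)}M_{[0,n)}$ vanishes on $F^nx$. By \eqref{eq:d} and \eqref{eq:new}, the sequence $\nu(\ell^{(n)})$ is non-increasing.

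Suppose that $F^ix\in E_\delta$. Writing $*$ for the newly created entries, the next four steps transform $d(\ell^{(i)})$ as follows:
\[
(d_1,d_2,d_3,d_4)\to(*,d_4,d_1,d_2)\to(d_2,*,d_4,*)\to(*,*,d_2,*)\to(*,*,*,*).
\]
By \eqref{eq:new}, $\nu(\ell^{(i+4)})\le(1-\delta)\nu(\ell^{(i)})$. Keeping every fourth visit to $E_\delta$, we find at least $V_n/4$ disjoint such blocks of steps before time $n$. Hence $\nu(\ell^{(n)})\le2(1-\delta)^{V_n/4}$, and this bounds the entries of $\ell^{(n)}$ by \eqref{eq:new}.
\end{proof}

\subsection{Ergodicity}

The invariant density below is due to Arnoux and Labb\'e \cite{AL}, and ergodicity is known through the conjugacy with Selmer's algorithm \cite{CLL17,Schw}. We include the classical argument by bounded distortion.

\begin{proposition}\label{prop:erg}
Let $E\subseteq\Delta$ be a Borel set with $\lambda(E)>0$. For almost every $x\in\Delta$, the orbit $(F^nx)$ visits $E$ with positive frequency.
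\end{proposition}

\begin{proof}
Let $\rho(x)=1/((1-x_0)(1-x_2))$. Its integral over $\Delta$ is $\int_0^1\frac{-\ln r}{1-r}\,dr<\infty$. By Lemma~\ref{lem:det}, both maps $y\mapsto C_i\cdot y$ have Jacobian $(1+y_1)^{-3}$ in absolute value, and
\[
\frac{\rho(C_0\cdot y)+\rho(C_1\cdot y)}{(1+y_1)^3}
=\frac1{1+y_1}\Bigl(\frac1{1-y_0}+\frac1{1-y_2}\Bigr)=\rho(y).
\]
So $\rho\,d\lambda$ is a finite $F$-invariant measure equivalent to $\lambda$. By Birkhoff's theorem, it suffices to prove that it is ergodic.

If $x'=M_{[0,n)}\cdot y$ is a point of $\Delta_n(x)$, Lemma~\ref{lem:norm} gives
\[
\norm{x'-x}=\frac{\norm{\pi_xM_{[0,n)}y}}{h(M_{[0,n)}y)}\le\frac2{\min_a|s_{[0,n)}(a)|}.
\]
By Lemma~\ref{lem:len}, the cylinders thus shrink to points, and they generate the Borel sets of $\Delta$.

Let $B$ be a Borel set with $F^{-1}B=B$ and $\lambda(B)>0$. By martingale convergence, there is a point $x$ such that $\lambda(\Delta_n(x)\setminus B)/\lambda(\Delta_n(x))\to0$. The map $y\mapsto M_{[0,n)}\cdot y$ sends $\Delta$ onto $\Delta_n(x)$ and $\Delta\setminus B$ onto $\Delta_n(x)\setminus B$. At a switching time, its Jacobian varies by a factor at most $8$, by Lemmas~\ref{lem:det} and~\ref{lem:len}. Along these times,
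\[
\frac{\lambda(\Delta\setminus B)}{\lambda(\Delta)}\le8\,\frac{\lambda(\Delta_n(x)\setminus B)}{\lambda(\Delta_n(x))}\longrightarrow0 .
\]
So $B$ has full measure.
\end{proof}

\section{Almost all Cassaigne words are good}\label{sec:ae}

\subsection{Step 1: balance and recurrence}

For $x\in\Delta$, put
\[
\kappa(x)=\sum_{n\ge0}\norm{\pi_xM_{[0,n)}e_0}\in[0,\infty].
\]
This is a Borel function of $x$.

\begin{lemma}\label{lem:bal}
\leavevmode
\begin{enumerate}
\item For almost every $x$, we have $\kappa(F^nx)<\infty$ for all $n\ge0$.
\item If $\kappa(x)<\infty$, every Cassaigne word of $x$ is balanced with direction $x$ and has discrepancy at most $\kappa(x)$.
\item If $\kappa(F^nx)<\infty$ for all $n\ge0$, every Cassaigne word of $x$ is uniformly recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
1. As $\delta\to0$, the sets $E_\delta$ exhaust a cylinder, so one of them has positive measure. By Proposition~\ref{prop:erg} and Lemma~\ref{lem:norm}, the terms of $\kappa(x)$ decay exponentially for almost every $x$. Preimages of null sets under $F$ are null, and the claim follows.

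2. Let $u$ be a Cassaigne word of $x$. Any prefix of $u^{(i)}$ is $s_i(r)$ or $s_i(r)0$, for some prefix $r$ of $u^{(i+1)}$. Starting from a prefix $w$ of $u$, we obtain after $n$ steps
\[
\ab(w)=M_{[0,n)}\ab(r)+\sum_{i<n}\varepsilon_iM_{[0,i)}e_0,\qquad\varepsilon_i\in\{0,1\},
\]
with $r$ a prefix of $u^{(n)}$. By Lemma~\ref{lem:len}, $r$ is empty for large $n$. Hence $\norm{\pi_x\ab(w)}\le\kappa(x)$.

3. Let $a_n$ be the first letter of $u^{(n)}$. A given factor of $u$ occurs in the prefix $s_{[0,n)}(a_n)$ for some $n$. By part~2, $u^{(n)}$ is balanced, so $a_n$ occurs in it with bounded gaps. The factor then occurs with bounded gaps in $u=s_{[0,n)}(u^{(n)})$.
\end{proof}

\subsection{Step 2: the area after two long runs}

For $k\ge1$, let $\tau_k=c_0^{2k}c_1c_0^{2k}$. The substitution $c_0^{2k}$ sends $0,1,2$ to $0,\,0^k1,\,0^k2$. So $c_1c_0^{2k}$ sends them to $1,\,1^k02,\,1^k2$, and
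\[
\tau_k(0)=0^k1,\qquad\tau_k(1)=(0^k1)^k0^{k+1}2,\qquad\tau_k(2)=(0^k1)^k0^k2 .
\]

\begin{lemma}\label{lem:key}
Let $v$ be a balanced word with discrepancy at most $K$, whose direction $y$ satisfies $y_0\le1/2$. Then
\[
\area(\tau_k(v))\le\frac{(k+1+4K)^2+(2k+3)(4K)^2}{(k+1)^2}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:set} with $\sigma=\tau_k$ and $u=\tau_k(v)$, in the basis of $P$ formed by
\[
f=\pi_ye_0=(y_1+y_2,\,-y_1,\,-y_2),\qquad g=e_1-e_2 .
\]
By \eqref{eq:par}, the unit cell spanned by $f$ and $g$ has area $y_1+y_2$. The words $\tau_k(1)$ and $\tau_k(2)$ have length at least $(k+1)^2$, so $h(My)\ge(k+1)^2(y_1+y_2)$. By Lemma~\ref{lem:det}, the image of the unit cell under $N$ has area at most $(k+1)^{-2}$. It remains to measure the sets $N^{-1}R_a(u)$ in unit cells.

Let $z=\alpha f+\beta g$ with $\norm z\le K$. Then $z_0=\alpha(y_1+y_2)$ and $z_1=\beta-\alpha y_1$. Since $y_1+y_2\ge1/2$, we get $|\alpha|\le2K$ and $|\beta|\le|z_1|+|z_0|\le2K$. In our basis, every $R_b(v)$ therefore lies in the square $[-2K,2K]^2$.

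Every proper prefix of a word $\tau_k(b)$ has the form $w=(0^k1)^i0^j$, with $0\le i\le k$ and $0\le j\le k+1$. Now $\ab(0^k1)=Me_0$ and $\ab(0)=Me_1-Me_2$. So the corresponding translation vector in \eqref{eq:set} is
\[
\pi_yM^{-1}\ab(w)=if+jg .
\]
Hence $N^{-1}R_0(u)$ lies in the square $[-2K,\,k+1+2K]^2$, which measures $(k+1+4K)^2$ unit cells.

The letters $1$ and $2$ occur $2k+3$ times in all in $\tau_k(0)$, $\tau_k(1)$ and $\tau_k(2)$. Each occurrence contributes one translate of some $R_b(v)$ to \eqref{eq:set}. So the measures of $N^{-1}R_1(u)$ and $N^{-1}R_2(u)$ add up to at most $(2k+3)(4K)^2$ unit cells.
\end{proof}

\subsection{Step 3: proof of Theorem~\ref{thm:ae}}

By Lemma~\ref{lem:bal}, only the condition on the area is left. Since $\kappa$ is finite almost everywhere, we can fix $K$ such that
\[
Y=\{y\in\Delta:\ \kappa(y)\le K,\ y_0\le1/2\}
\]
has positive measure. For this $K$, write the bound of Lemma~\ref{lem:key} as $1+\eta_k$. Then $\eta_k\to0$.

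Each set $Y_k=\ab(c_0c_1\tau_k)\cdot Y$ has positive measure. By Proposition~\ref{prop:erg}, the orbit of almost every $x$ meets all the $Y_k$. Let $u$ be a Cassaigne word of such a point $x$, let $k\ge1$, and choose $m$ with $F^mx\in Y_k$. Then $n=m+2$ is a switching time, the next $4k+1$ terms of the directive sequence have product $\tau_k$, and $F^{n+4k+1}x\in Y$. In other words,
\[
u=s_{[0,n)}\bigl(\tau_k(v)\bigr),
\]
where $v$ is a Cassaigne word of a point of $Y$. By Lemma~\ref{lem:bal}, the word $v$ satisfies the hypotheses of Lemma~\ref{lem:key}. Inequality~\eqref{eq:excess} and Lemma~\ref{lem:len} now give
\[
0\le\area(u)-1\le2\bigl(\area(\tau_k(v))-1\bigr)\le2\eta_k .
\]
As $k$ is arbitrary, $\area(u)=1$. \qed

\section{Application: complexity and translations of \texorpdfstring{$\TT^2$}{the two-torus}}\label{sec:appl}

\subsection{Complexity of Cassaigne words}

The complexity was computed by Cassaigne, Labb\'e and Leroy \cite{CLL17}, who desubstitute bispecial factors. We use the same idea, but we only need to exclude one pattern.

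We call $\{1\}\,|\,\{2\}$ and $\{0\}\,|\,\{1,2\}$ the \emph{left splittings}, and $\{0\}\,|\,\{1\}$ and $\{0,1\}\,|\,\{2\}$ the \emph{right splittings}. These are unordered pairs of sets of letters. Any two distinct letters are separated by exactly one left splitting and exactly one right splitting.

A possibly empty word $w$ is a \emph{crossing} of a word $v$ if there are a left splitting $I\,|\,I'$ and a right splitting $J\,|\,J'$ such that each of the four sets $IwJ$, $IwJ'$, $I'wJ$, $I'wJ'$ contains a factor of $v$.

\begin{lemma}\label{lem:cross}
If a finite word $v$ has no crossing, then neither has $c_0(v)$ nor $c_1(v)$.
\end{lemma}

\begin{proof}
Reversing words and exchanging the letters $0$ and $2$ swaps $c_0$ with $c_1$, and left splittings with right splittings. So it suffices to treat $c_0$.

Let $w$ be a crossing of $c_0(v)$, witnessed by four occurrences of the form $awb$. The word $c_0(v)$ is made of blocks $0$, $02$ and $1$. Every letter other than $2$ starts a block, and every $2$ is preceded by $0$. If one of the four words $wb$ began with $2$, this letter would be preceded both by a letter of $I$ and by a letter of $I'$, which is impossible.

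In all four occurrences, $a$ therefore ends a block. The blocks ending in $0,1,2$ are the images of $0,2,1$ respectively, and exchanging $1$ and $2$ preserves each left splitting. On the right there are two cases.
\begin{itemize}
\item The right splitting is $\{0\}\,|\,\{1\}$. Then $b$ starts a block, so $w=c_0(w')$. In $v$, the word $w'$ is followed by $0$ or $1$ when $b=0$, and by $2$ when $b=1$.
\item The right splitting is $\{0,1\}\,|\,\{2\}$. Then $w2$ occurs and does not begin with $2$, so $w$ ends with $0$ and $w=c_0(w')0$. In $v$, the word $w'$ is followed by $0$ when $b\in\{0,1\}$, and by $1$ when $b=2$.
\end{itemize}
Since $c_0$ is injective on finite words, $w'$ is the same in the four occurrences. In both cases it is a crossing of $v$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $u$ be a Cassaigne word of $x\in\Delta$ that is balanced with direction $x$. Then $u$ has complexity $2n+1$.
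\end{proposition}

\begin{proof}
Since $p(0)=1$, we must show that $p(n+1)-p(n)=2$ for all $n\ge0$.

\emph{Upper bound.} A single letter has no crossing. By Lemma~\ref{lem:cross}, the words $s_{[0,m)}(a)$ have none. They include arbitrarily long prefixes of $u$, so $u$ has no crossing.

Say that a factor of $u$ \emph{realizes} the right splitting $J\,|\,J'$ if it can be followed both by a letter of $J$ and by a letter of $J'$. A factor with $r$ right extensions realizes exactly $r-1$ right splittings. If two distinct factors of length $n$ realized the same one, their longest common suffix would be a crossing. As there are two right splittings, $p(n+1)-p(n)\le2$.

\emph{Lower bound.} This is a case of a theorem of Tijdeman \cite{Tij}. We use linear algebra on the Rauzy graph, in the spirit of the proof by Andrieu and Cassaigne \cite{And}. The vertices of this graph are the factors of length $n$, and each factor of length $n+1$ is an edge from its prefix to its suffix. The word $u$ traces a walk through all edges. The graph is thus connected, and its real cycle space has dimension $p(n+1)-p(n)+1$.

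Send each edge to $e_a$, where $a$ is its first letter, and let $V\subseteq\RR^3$ be the image of the cycle space. The walk visits some vertex infinitely often. So $V$ contains $\ab(u_i\cdots u_{j-1})$ for one $i$ and infinitely many $j$. Dividing by $j-i$ and passing to the limit gives $x\in V$. But $V$ is spanned by integer vectors, and the coordinates of $x$ are rationally independent. Hence $V=\RR^3$ and $p(n+1)-p(n)+1\ge3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorems~\ref{thm:ae} and~\ref{thm:crit} and Proposition~\ref{prop:comp}, for almost every $x\in\Delta$ the translation by $t_x$ on $P/\Lambda$ has a nice generating partition with a coding of complexity $2n+1$.

The two linear maps $z\mapsto-(z_1,z_2)$ and $z\mapsto(z_1,z_2)$ send $P$ onto $\RR^2$ and $\Lambda$ onto $\ZZ^2$. They carry this partition, with all its properties, to $\TT^2$. The first sends $t_x$ to $(x_1,x_2)$ and the second to $(1-x_1,1-x_2)$, modulo $\ZZ^2$. When $x$ runs through a subset of full measure of $\Delta$, these points fill almost all of the two triangles into which the antidiagonal cuts the unit square. \qed

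\section{Remarks}

\subsection{Comparison with the earlier proofs}

The algorithm, the Rauzy fractals and the final passage to $\TT^2$ are those of \cite{PFN,BST23}. The idea of waiting for the orbit to enter a favourable set, and of pulling information back with the set equation, also appears in both papers. Using long runs of an algorithm to create an almost periodic structure is familiar from interval exchanges \cite{KS,Veech}.

The new ingredient is Lemma~\ref{lem:key}, which makes the favourable set explicit. It replaces the periodic point, its verification and the perturbation argument. Since it controls areas directly, the tiling and the negligibility of the boundaries need no separate proofs: both come from the equality $\area(u)=1$.

\subsection{Higher dimensions and exceptional directions}

Both \cite{PFN} and \cite{BST23} also contain conditional theorems for general algorithms in any dimension. We have not reproved these, and Lemma~\ref{lem:key} depends on the form of $\tau_k$. The proof of Theorem~\ref{thm:crit}, on the other hand, works unchanged on any finite alphabet.

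Like the earlier ones, our proof leaves out a null set of minimal translations. Some Cassaigne words with rationally independent frequencies are not balanced (see \cite{CLL22} and the references there), so these words alone cannot settle every case.

\end{document}
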